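\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\he}{\widehat{\epsilon}}
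\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathbin{\text{\textcircled{\raisebox{-0.5pt}{$\scriptstyle\top$}}}}}

\begin{document}

\title{A short proof of the quantum Bekka--Valette theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daws, Skalski and Viselter that Property (T) is equivalent to Property (T)$^{1,1}$ for second countable discrete unimodular quantum groups with low duals. The proof works for all locally compact quantum groups with trivial scaling group. It therefore also yields the extension due to Brannan and Kerr, and needs no countability assumption. A maximal abelian subalgebra shows that a \cst-algebra has either a faithful weakly mixing representation or a non-zero finite-dimensional left ideal. For the universal \cst-algebra of the dual quantum group, such an ideal gives an explicit formula for the Kazhdan projection.
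\end{abstract}

\maketitle

\section*{Introduction}

Kazhdan's Property (T) asks that a unitary representation with almost-invariant vectors should always fix a non-zero vector; see \cite{BHV} for the classical theory. Bekka and Valette \cite{BV}, \cite[Theorem 2.12.9]{BHV} discovered that for a $\sigma$-compact locally compact group it is enough to ask for a non-zero finite-dimensional subrepresentation. Equivalently, it is enough that the tensor product of the representation with its contragredient should fix a non-zero vector. This formally weaker condition is called Property (T)$^{1,1}$. The theorem is useful because \emph{weak mixing}, the absence of finite-dimensional subrepresentations, survives tensor products, while the absence of invariant vectors does not.

Property (T) was studied for discrete quantum groups by Fima \cite{Fima} and by Kyed and So{\l}tan \cite{KS}, and for locally compact quantum groups in \cite{DFSW,CN}. The first quantum Bekka--Valette theorem is the central result of Daws, Skalski and Viselter \cite[Theorem 6.3]{DSV}. It states that Properties (T) and (T)$^{1,1}$ are equivalent for second countable discrete unimodular quantum groups with low duals, where `low' means that the irreducible representations of the dual have bounded dimension. Their proof uses Central Property (T), unbounded generating functionals and matrix estimates for convolution semigroups.

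Brannan and Kerr \cite[Theorem 4.8]{BK} then proved the theorem for all second countable locally compact quantum groups with trivial scaling group. Theirs is the simplest earlier proof known to us, and it has two parts. The first is the quantum version \cite{KS,CN} of Wang's theorem \cite{Wang}: without Property (T), no finite-dimensional irreducible representation is isolated in the spectrum of $\Cz^u(\hG)$. The second constructs weakly mixing representations from this fact, by means of the Baire property of the spectrum, a Borel selection theorem and direct integrals. Non-trivial scaling groups are treated in \cite[Theorem 6.3]{BK} and by Das, Daws and Salmi \cite{DDS}.

We keep the two-part plan of Brannan and Kerr, but replace each part by a direct argument of about half a page. For the construction of weakly mixing representations we work in one maximal abelian subalgebra. An isolated point of its spectrum is a minimal projection, and if there is no such point then an atomless measure extends to a state with weakly mixing GNS representation. In place of Wang's theorem, which we do not assume, we write down the Kazhdan projection as a partial trace of the coproduct over a finite-dimensional left ideal. Neither the Fell topology nor descriptive set theory appears, and countability is never needed. The only inputs are textbook \cst-algebra theory and the basic facts about quantum groups listed in Section \ref{sec:prelim}.

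Both arguments have classical models. The alternative between isolated points and atomless measures goes back to Rudin \cite{Rudin} and to Pe{\l}czy\'nski and Semadeni \cite{PS}. Its non-commutative form belongs to the theory of scattered \cst-algebras \cite{Jensen,GK}, where the passage to maximal abelian subalgebras is also familiar. The link between Property (T) and minimal projections is due to Akemann and Walter \cite{AW} and Valette \cite{Valette}. The partial trace is adapted from Hopf algebra theory, where a finite-dimensional one-sided ideal forces the existence of an integral \cite{Sweedler}, and where integrals can be written as traces \cite{VD,KR}.

Section \ref{sec:prelim} fixes the notation and translates the definitions into \cst-algebraic terms. The two arguments just described occupy Sections \ref{sec:wm} and \ref{sec:proj}. In Section \ref{sec:main} they are combined to give the main result, Theorem \ref{thm:main}.

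\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, and $\om_{\eta',\eta}:=\la\eta',\cdot\,\eta\ra$. Tensor products of \cst-algebras are minimal, and $\M(\B)$ is the multiplier algebra of $\B$. Representations of \cst-algebras are non-degenerate. Representations, morphisms and slice maps are extended to multiplier algebras without change of notation.

\subsection{Quantum groups and their representations}

Let $\G$ be a locally compact quantum group \cite{KV}. Its antipode is $S=R\circ\tau_{-i/2}$, where the unitary antipode $R$ is an involutive $*$-anti-automorphism of $L^\infty(\G)$ and $(\tau_t)_{t\in\mathbb{R}}$ is the scaling group. When the scaling group is trivial, $S=R$. This holds for all locally compact groups and for all discrete unimodular quantum groups, the latter being of Kac type.

A \emph{representation} of $\G$ on a Hilbert space $\Hil$ is a unitary $U\in\M(\Cz(\G)\ot\mathcal{K}(\Hil))$ with $(\Delta\ot\id)(U)=U_{13}U_{23}$. Tensor products and contragredients are defined by
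\[
U\tp V:=U_{12}V_{13},\qquad U^c:=(R\ot\top)(U),
\]
where $\top(x)\overline{\xi}:=\overline{x^*\xi}$ on the conjugate space $\overline{\Hil}$.

Throughout, $\A:=\Cz^u(\hG)$ is the universal \cst-algebra of the dual, with coproduct $\hD:\A\to\M(\A\ot\A)$ and counit $\he$, a character of $\A$. We write $\W\in\M(\Cz(\G)\ot\A)$ for the semi-universal multiplicative unitary. We need three facts from the foundations of the theory; see \cite{Kus}, and also \cite[Theorem 1.6]{Wor} for the last one.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The formula $U=(\id\ot\phi_U)(\W)$ gives a bijection between representations $U$ of $\G$ and representations $\phi_U$ of $\A$. The slices $(\om\ot\id)(\W)$, $\om\in L^1(\G)$, form a dense subspace of $\A$.
\item\label{F2} $(\id\ot\hD)(\W)=\W_{13}\W_{12}$, \ $(\id\ot\he)(\W)=1$ \ and \ $(\he\ot\id)\hD=\id$.
\item\label{F3} $S((\id\ot\rho)(U))=(\id\ot\rho)(U^*)$ for every representation $U$ on $\Hil$ and every $\rho\in\mathcal{B}(\Hil)_*$.
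\end{enumerate}

\subsection{Invariant vectors and Property (T)}

Let $U$ be a representation of $\G$ on $\Hil$. A vector $\xi\in\Hil$ is \emph{invariant} if $U(\eta\ot\xi)=\eta\ot\xi$ for all $\eta\in L^2(\G)$. A net $(\xi_\iota)$ of unit vectors is \emph{almost invariant} if $\|U(\eta\ot\xi_\iota)-\eta\ot\xi_\iota\|\to0$ for all $\eta\in L^2(\G)$.

\begin{defn}
The quantum group $\G$ has \emph{Property (T)} if $U$ has a non-zero invariant vector whenever $U$ has almost-invariant vectors. It has \emph{Property (T)$^{1,1}$} if $U\tp U^c$ has a non-zero invariant vector whenever $U$ has almost-invariant vectors.
\end{defn}

A representation of a \cst-algebra is \emph{weakly mixing} if it has no non-zero finite-dimensional invariant subspace. We call $U$ weakly mixing if $\phi_U$ is.

The next two lemmas are well known (see \cite{DFSW} and \cite[Lemma 3.4 and Proposition 3.5]{CN}, respectively). We include their proofs.

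\begin{lem}\label{lem:inv}
A net $(\xi_\iota)$ of unit vectors is almost invariant under $U$ if and only if $\|\phi_U(a)\xi_\iota-\he(a)\xi_\iota\|\to0$ for all $a\in\A$. In particular, $\xi$ is invariant if and only if $\phi_U(a)\xi=\he(a)\xi$ for all $a\in\A$.
\end{lem}

\begin{proof}
By density it suffices to consider $a=(\om\ot\id)(\W)$, for which $\phi_U(a)=(\om\ot\id)(U)$ and $\he(a)=\om(1)$. Every $\om\in L^1(\G)$ has the form $\om_{\eta',\eta}$. The claim now follows from
\begin{align*}
\|(\om_{\eta',\eta}\ot\id)(U-1)\xi\|&\le\|\eta'\|\,\|(U-1)(\eta\ot\xi)\|,\\
\|(U-1)(\eta\ot\xi)\|^2&=2\operatorname{Re}\la\xi,(\om_{\eta,\eta}\ot\id)(1-U)\xi\ra.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:HS}
Suppose that $\G$ has trivial scaling group. Then $U\tp U^c$ has a non-zero invariant vector if and only if $U$ is not weakly mixing.
\end{lem}

\begin{proof}
Identify $\Hil\ot\overline{\Hil}$ with the Hilbert--Schmidt operators on $\Hil$, so that $x\ot\top(y)$ acts by $T\mapsto xTy$. For $\om\in L^1(\G)$ put $y_\om:=(\om\ot\id)(U^*)$. These operators are dense in $\phi_U(\A)$ by \ref{F1}. Since $S=R$, \ref{F3} gives $(\om\ot\id)(U^c)=\top(y_\om)$.

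A vector $T$ is invariant under $U_{12}U^c_{13}$ if and only if $U^c_{13}(\eta\ot T)=U_{12}^*(\eta\ot T)$ for all $\eta$. Slicing the first leg, this says that $Ty_\om=y_\om T$ for all $\om$. So the invariant vectors are exactly the Hilbert--Schmidt operators commuting with $\phi_U(\A)$. If $T\neq0$ is one of them, the eigenspace of $T^*T$ for the eigenvalue $\|T\|^2$ is finite-dimensional and $\phi_U$-invariant. Conversely, the projection onto a finite-dimensional invariant subspace is such an operator.
\end{proof}

\subsection{Minimal projections}\label{sub:min}

A non-zero projection $p$ in a \cst-algebra $\B$ is \emph{minimal} if $p\B p=\CC p$. In that case the formula $x^*y=\la x,y\ra p$ defines an inner product on the closed left ideal $\B p$, which induces the original norm. Left multiplication is a representation $\sigma_p$ of $\B$ on the Hilbert space $\B p$. It is irreducible, because $y=(yx^*)x$ for all $x,y\in\B p$ with $\|x\|=1$.

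\section{Weakly mixing representations of \texorpdfstring{\cst}{C*}-algebras}\label{sec:wm}

This section involves no quantum groups. We show that a finite-dimensional left ideal is the only obstruction to having a faithful weakly mixing representation.

\begin{prop}\label{prop:wm}
Let $\B$ be a \cst-algebra containing no minimal projection $p$ with $\dim\B p<\infty$. Then $\B$ has a faithful weakly mixing representation.
\end{prop}

\begin{proof}
A direct sum of weakly mixing representations is weakly mixing, since the projection of a finite-dimensional invariant subspace to each summand is finite-dimensional and invariant. It is therefore enough to find, for each positive $a\in\B$ of norm $2$, a weakly mixing representation $\pi$ with $\pi(a)\ne0$. Let $\D\cong\Cz(X)$ be a maximal abelian $*$-subalgebra of $\B$ containing $a$. The set $O:=\{x\in X:a(x)>1\}$ is open, non-empty and relatively compact.

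Suppose first that $O$ contains an isolated point $x$, and let $p\in\D$ be the characteristic function of $\{x\}$. As $fp=pf=f(x)p$ for $f\in\D$, the algebra $p\B p$ commutes with $\D$. By maximality it is contained in $\D$, so it equals $\CC p$. Thus $p$ is minimal. The irreducible representation $\sigma_p$ is infinite-dimensional by hypothesis, hence weakly mixing, and $\sigma_p(a)p=a(x)p\neq0$.

Suppose now that $O$ has no isolated points. Then $\overline{O}$ carries an atomless Radon probability measure $\mu$, by the usual Cantor construction. Namely, choose non-empty open sets $O_w$, indexed by finite binary words, such that $O_\emptyset=O$ and $\overline{O_{w0}}$, $\overline{O_{w1}}$ are disjoint subsets of $O_w$. Pick $x_w\in O_w$, and let $\mu$ be a weak$^*$ cluster point of the measures $2^{-n}\sum_{|w|=n}\delta_{x_w}$. For each $n$, the $2^n$ disjoint closed sets $\overline{O_w}$ with $|w|=n$ have measure at least $2^{-n}$, hence exactly $2^{-n}$. So no point has measure greater than $2^{-n}$.

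Extend $\mu$ from $\D$ to a state of $\B$, with GNS triple $(\pi,\Hil,\xi)$. Then $\pi(a)\ne0$, as $\mu(a)\ge1$. Let $q\in\pi(\B)'$ be a projection of finite rank, and consider the functional
\[
\nu(f):=\la q\xi,\pi(f)q\xi\ra\qquad(f\in\D).
\]
It satisfies $0\le\nu\le\mu$. It is also a finite combination of point masses, because $\pi(\D)$ can be diagonalised on $q\Hil$. Hence $\nu=0$. The function $c:=\min(a,1)\in\D$ is a positive contraction with $\mu(c)=1$, so $\pi(c)\xi=\xi$ and $\|q\xi\|^2=\nu(c)=0$. Since $\xi$ is cyclic, $q=0$. Thus $\pi$ is weakly mixing.
\end{proof}

\section{A formula for the Kazhdan projection}\label{sec:proj}

We now show that a finite-dimensional left ideal in $\A=\Cz^u(\hG)$ forces Property (T). This is one implication of the quantum Wang theorem \cite[Theorem 3.6]{CN}. The formula below is modelled on a finite group $G$. There, if $\sigma$ is an irreducible representation of dimension $d$, the elements $e_j=\frac{d}{|G|}\sum_g\overline{\sigma_{j1}(g)}\,g$ span a minimal left ideal of $\CC[G]$. Multiplying the coefficient of $g$ in $e_j$ by $\sigma_{j1}(g)$ and summing over $j$ produces $\frac{d}{|G|}\sum_g g$.

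\begin{prop}\label{prop:proj}
Suppose that $\G$ has trivial scaling group and that $\A$ contains a minimal projection $p$ with $d:=\dim\A p<\infty$. Then there is $P\in\A$ such that
\[
\he(P)=d\qquad\text{and}\qquad aP=\he(a)P\quad(a\in\A).
\]
Consequently, $\G$ has Property (T).
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be an orthonormal basis of $\A p$, and put $\sigma_{kj}(a):=\la e_k,ae_j\ra$. For every \cst-algebra $\B$ and every $y\in\M(\B\ot\A)$,
\begin{equation}\label{eq:expand}
y(1\ot e_j)=\sum_k(\id\ot\sigma_{kj})(y)\ot e_k.
\end{equation}
This is clear for elementary tensors, and extends by linearity and strict continuity. The elements $v_{kj}:=(\id\ot\sigma_{kj})(\W)$ are the entries of the unitary matrix $(\id\ot\sigma_p)(\W)$, and \eqref{eq:expand} gives
\begin{equation}\label{eq:W}
\W(1\ot e_j)=\sum_m v_{mj}\ot e_m,\qquad \W^*(1\ot e_l)=\sum_k v_{lk}^*\ot e_k.
\end{equation}
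By \ref{F3} we have $R(v_{kj})=v_{jk}^*$. Applying $R$ to $\sum_j v_{jm}^*v_{jl}=\delta_{lm}1$ yields
\begin{equation}\label{eq:transpose}
\sum_j v_{lj}^*v_{mj}=\delta_{lm}1.
\end{equation}

Since $p$ is a linear combination of the $e_j$, \eqref{eq:expand} also provides $x_{kj}\in\M(\A)$ with
\[
\hD(e_j)(1\ot p)=\sum_k x_{kj}\ot e_k.\qquad\text{Set}\qquad P:=\sum_j x_{jj}.
\]
Applying $\he\ot\id$ gives $e_j=\sum_k\he(x_{kj})e_k$. Hence $\he(x_{jj})=1$ and $\he(P)=d$.

Apply $\id\ot\hD$ to the first identity in \eqref{eq:W} and multiply on the right by $1\ot1\ot p$. By \ref{F2},
\[
\W_{13}\W_{12}\sum_k 1\ot x_{kj}\ot e_k=\sum_{l,m}v_{mj}\ot x_{lm}\ot e_l.
\]
Multiply on the left by $\W_{13}^*$, use the second identity in \eqref{eq:W}, and compare the coefficients of $e_j$ in the third leg. The result is
\begin{equation}\label{eq:diag}
\W(1\ot x_{jj})=\sum_{l,m}v_{lj}^*v_{mj}\ot x_{lm}.
\end{equation}
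Summing over $j$ and using \eqref{eq:transpose}, we get $\W(1\ot P)=1\ot P$. Slicing the first leg gives $aP=\he(a)P$ for $a=(\om\ot\id)(\W)$, and then for all $a\in\A$ by \ref{F1}. Taking $a$ with $\he(a)=1$ shows that $P\in\A$.

Finally, let $(\xi_\iota)$ be almost invariant under a representation $U$. By Lemma \ref{lem:inv}, $\|\phi_U(P)\xi_\iota-d\xi_\iota\|\to0$, so $\phi_U(P)\neq0$. By the same lemma, every vector in the range of $\phi_U(P)$ is invariant.
\end{proof}

Note that $P^*P=dP$, so $P/d$ is a projection. It is the Kazhdan projection of $\G$.

\section{Equivalence of Properties (T) and \texorpdfstring{(T)$^{1,1}$}{(T)11}}\label{sec:main}

It remains to combine the two propositions. The equivalence of \ref{a} and \ref{b} below contains \cite[Theorem 6.3]{DSV}, and that of \ref{a} and \ref{c} contains \cite[Theorem 4.8]{BK}.

\begin{thm}\label{thm:main}
Let $\G$ be a locally compact quantum group with trivial scaling group, for example any discrete unimodular quantum group. The following conditions are equivalent:
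\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\G$ has Property (T);
\item\label{b} $\G$ has Property (T)$^{1,1}$;
\item\label{c} no representation of $\G$ with almost-invariant vectors is weakly mixing;
\item\label{d} $\A=\Cz^u(\hG)$ contains a minimal projection $p$ with $\dim\A p<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{a}$\implies$\ref{c}: a non-zero invariant vector spans a one-dimensional invariant subspace, by Lemma \ref{lem:inv}.

\ref{b}$\iff$\ref{c}: this is Lemma \ref{lem:HS}.

\ref{c}$\implies$\ref{d}: suppose that \ref{d} fails. By Proposition \ref{prop:wm} and \ref{F1}, there is a weakly mixing representation $U$ of $\G$ such that $\phi_U$ is faithful on $\A$, and hence on $\M(\A)$. For a finite set $F\subseteq\A$, the positive element
\[
h:=\sum_{a\in F}(a-\he(a)1)^*(a-\he(a)1)\in\M(\A)
\]
is annihilated by the character $\he$, so it is not invertible. Neither is $\phi_U(h)$, by faithfulness. Thus for each $\delta>0$ there is a unit vector $\xi$ with
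\[
\sum_{a\in F}\|\phi_U(a)\xi-\he(a)\xi\|^2=\la\xi,\phi_U(h)\xi\ra<\delta.
\]
Letting $F$ and $\delta$ vary, we see from Lemma \ref{lem:inv} that $U$ has almost-invariant vectors. So \ref{c} fails.

\ref{d}$\implies$\ref{a}: this is Proposition \ref{prop:proj}.
\end{proof}

\begin{rem}
Conditions \ref{a}, \ref{c} and \ref{d} are equivalent for \emph{every} locally compact quantum group; for the second countable case compare \cite[Theorem 6.3]{BK} and \cite{DDS}. In the proof of their equivalence, triviality of the scaling group was used only to obtain \eqref{eq:transpose}. It can be replaced by covariance of $\sigma_p$, an idea taken from \cite{DDS}.

By \cite[Section 9]{Kus}, there is a point-norm continuous one-parameter group $(\theta_t)$ of automorphisms of $\A$ with $(\tau_t\ot\id)(\W)=(\id\ot\theta_t)(\W)$. The elements $e_ke_j^*$ are matrix units spanning a two-sided ideal of $\A$. Its unit $z$ is central, and $\sigma_p$ identifies $\A z$ with $M_d$. The central projections $\theta_t(z)$ depend continuously on $t$, so they all equal $z$. Hence $\sigma_p\circ\theta_t=\operatorname{Ad}(Q^{it})\circ\sigma_p$ for a positive invertible operator $Q$ on $\A p$.

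Choose the basis so that $Qe_j=q_je_j$. Then $\tau_t(v_{kj})=(q_k/q_j)^{it}v_{kj}$, and \ref{F3} gives $R(v_{kj})=(q_j/q_k)^{1/2}v_{jk}^*$. In place of \eqref{eq:transpose} we obtain
\[
\sum_j q_j^{-1}v_{lj}^*v_{mj}=\delta_{lm}q_l^{-1}1.
\]
By \eqref{eq:diag}, the element $P:=\sum_j q_j^{-1}x_{jj}$ satisfies $\W(1\ot P)=1\ot P$, and $\he(P)=\sum_j q_j^{-1}>0$. The rest of the proof of Proposition \ref{prop:proj} applies with this number in place of $d$.
\end{rem}

\end{document}
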